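\documentclass[11pt,a4paper,abstract=true,parskip=half-]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\LS}{c_{\mathrm{LS}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\numberwithin{equation}{section}

\title{Hypocoercivity of Langevin dynamics with multiplicative noise for the $\Phi^4_3$ measure}
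\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the kinetic Langevin dynamics of the renormalized lattice $\Phi^4$ measure on the three-dimensional torus converges to equilibrium exponentially fast in $L^2$, with a rate and a prefactor that do not depend on the lattice spacing. This holds for every coupling constant, every mass, and every smooth, bounded and uniformly elliptic diffusion matrix, which may depend on the field and on its velocity. Results of this kind for singular field theories were known in two space dimensions. Our proof needs no lower bound on the Hessian of the potential. We use stochastic localization to build a test function at each scale, and we show that the ultraviolet part of the force oscillates in time, which allows us to remove it by a corrector. On the way we obtain a Poincar\'e inequality for the $\Phi^4_3$ measure with the gradient measured in $H^{-1+\eps}$. As an application, the stationary lattice dynamics with additive noise are tight, and every continuum limit is an exponentially mixing solution of the hyperbolic $\Phi^4_3$ equation.
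\end{abstract}

\section{Introduction}

The Langevin dynamics of the $\Phi^4_d$ field theory, $d\in\{2,3\}$, is formally the damped wave equation
\[
\partial_s^2\phi+\partial_s\phi+(1-\Delta)\phi+\lambda\phi^3-\infty\cdot\phi=\sqrt2\,\dot W
\]
on the unit torus, driven by space-time white noise. It is also called the hyperbolic $\Phi^4_d$ model. We ask whether its lattice approximations relax at a rate that survives the continuum limit.

For $n\ge3$ let $\Lambda=(n^{-1}\Z/\Z)^d$ and $\X=\R^\Lambda$. We write $|\cdot|_q$ for the $L^q$ norm of the uniform probability measure on $\Lambda$, and $|\cdot|=|\cdot|_2$. The corresponding inner product is $h\cdot h'$, extended bilinearly to complex vectors. Gradients, kernels, convolutions and Brownian motions refer to this structure. With the lattice Laplacian $\Delta h(x)=n^2\sum_{z\sim x}(h(z)-h(x))$, set $C_t=(-\Delta+1+t)^{-1}$ and denote its convolution kernel by $C_t(x)$. For $\lambda>0$ and $a\in\R$ the potential is
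\begin{gather*}
U(\phi)=\tfrac12\phi\cdot(-\Delta+1)\phi+V(\phi),\qquad V(\phi)=\tfrac\lambda4|\phi|_4^4+\tfrac{a_n}2|\phi|^2,\\
a_n=a-3\lambda C_0(0)+6\lambda^2|C_0|_3^3 .
\end{gather*}
Given a symmetric matrix $\Sigma=\Sigma(\phi,v)$, the Langevin equation with multiplicative noise is
\begin{equation}\label{sde}
d\phi=v\,ds,\qquad dv=(\operatorname{div}_v\Sigma-\Sigma v-\nabla U(\phi))\,ds+\sqrt{2\Sigma}\,dW .
\end{equation}
Let $\mu_U$ be the probability measure proportional to $e^{-U}d\phi$, let $\nu$ be the standard Gaussian measure on $\X$, and put $\mu=\mu_U\otimes\nu$ and $H=L^2(\mu)$. The Kolmogorov operator of \eqref{sde} is
\[
L=S+A,\qquad S=(\operatorname{div}_v-v\,\cdot\,)\Sigma\nabla_v,\qquad A=v\cdot\nabla_\phi-\nabla U\cdot\nabla_v .
\]

Hypocoercivity was developed by Villani \cite{Vil}. The $L^2$ method is due to Dolbeault, Mouhot and Schmeiser \cite{DMS}, and its Kolmogorov formulation to Grothaus and Stilgenbauer \cite{GS}. Bertram and Grothaus \cite{BG} applied it to velocity-dependent noise, with constants that depend on the dimension and the potential. Infinite-dimensional equations without renormalization were then treated in \cite{EG,BEG}. A second approach, which tests the equation against solutions of a divergence equation, comes from \cite{AAMN,CLW}.

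For the hyperbolic $\Phi^4_2$ model, global dynamics were constructed in \cite{GKOT}, and Tolomeo proved ergodicity \cite{Tol}. The closest predecessor of our result is the recent work of Barashkov, Di Ges\`u and Laarne \cite{BDL}. They prove $L^2$ hypocoercivity for $\Phi^4_2$ and two-dimensional sine-Gordon models, uniformly in the lattice spacing, from a log-Sobolev inequality and tail bounds for the lowest eigenvalue of $\nabla^2U$. Li and Lu \cite{LL} use the Polchinski flow to obtain uniform entropy decay for the lattice sine-Gordon model. In three dimensions, Bringmann, Deng, Nahmod and Yue \cite{BDNY} proved invariance of the Gibbs measure for the undamped wave equation, and Bauerschmidt and Dagallier \cite{BD} proved the log-Sobolev inequality that governs the overdamped dynamics. To our knowledge, no uniform rate of convergence was known for the kinetic dynamics of $\Phi^4_3$.

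The following heuristic explains what changes for $d=3$. Perturbation theory predicts that each Fourier coefficient of $\nabla U$ has variance of order $\log n$. So $L$ applied to a single velocity mode is already unbounded in $H$ as $n\to\infty$, and uniform estimates of Bochner type cannot be expected. However, the divergent part of the force consists of three-wave interactions, and most of these are not resonant. We turn this oscillation into a corrector. Our main result is the following.

\begin{theorem}\label{main}
Let $d\in\{2,3\}$, $\lambda>0$ and $a\in\R$. There is $c=c(d,\lambda,a)>0$ with the following property. Let $n\geq3$, and let $\Sigma$ be a smooth symmetric matrix field on $\X^2$ with $c_\Sigma I\le\Sigma\le N_\Sigma I$, where $0<c_\Sigma\le N_\Sigma<\infty$. Then $(L,C_c^\infty(\X^2))$ is essentially m-dissipative on $H$, and the semigroup $(T_s)_{s\ge0}$ generated by its closure satisfies
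\[
\|T_sg-(g,1)_H\|_H\le e^{\pi/2}\exp\Big(-\frac{c\,s}{c_\Sigma^{-1}+N_\Sigma}\Big)\,\|g-(g,1)_H\|_H
\]
for all $g\in H$ and $s\ge0$.
\end{theorem}

No bound on the derivatives of $\Sigma$ is required. The volume is fixed throughout, and we do not claim uniformity in it. In summary, the paper contains these results:
\begin{itemize}
\item Exponential convergence for \eqref{sde} uniformly in the lattice spacing, see Theorem~\ref{main}. For constant friction $\Sigma=\gamma I$ the rate is at least of order $\min\{\gamma,\gamma^{-1}\}$.
\item A Poincar\'e inequality for $\mu_U$ with the gradient in $H^{-1+\eps}$, for every $\eps>0$, see Theorem~\ref{poinc}. The corresponding space for the free field is $H^{-1}$.
\item Decay of time averages of the high-frequency part of the force along the nonlinear stationary dynamics, see Proposition~\ref{blocks}.
\item Tightness of the stationary dynamics, and exponential mixing of all its continuum limits, see Theorem~\ref{limit}.
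\end{itemize}

\section{The abstract setting}

We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $d,\lambda,a$ and on auxiliary exponents that have been fixed. In particular, $C$ never depends on $n$ or $\Sigma$. Probabilistic $L^p$ norms are denoted by $\|\cdot\|_p$, with $\|\cdot\|=\|\cdot\|_2$, and the dependence on $p$ is always displayed. Tensors carry the Hilbert--Schmidt norm unless stated otherwise. For an operator $\mathsf T$ on $\X$ we also use the operator norm $|\mathsf T|_\op$ and
\[
|\mathsf T|_*=\max_x|\mathsf T(x,\cdot)|\ \ge\ |\mathsf T|_\op .
\]

We begin with the generator. The argument is the usual one for smooth coefficients.

\begin{lemma}\label{gen}
The operator $(L,C_c^\infty)$ is essentially m-dissipative. The domain $D(L)$ of its closure consists of all $h\in H$ with $Lh\in H$ in the sense of distributions, and
\begin{equation}\label{energy}
-\operatorname{Re}(Lh,h)_H=\int\Sigma\nabla_vh\cdot\nabla_v\bar h\,d\mu,\qquad h\in D(L).
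\end{equation}
The semigroup fixes constants and preserves the space of centered functions.
\end{lemma}
\begin{proof}
On $C_c^\infty$, $S$ is symmetric and nonpositive and $A$ is antisymmetric. If a real $h\in H$ is orthogonal to $(1-L)C_c^\infty$, then $h=(S-A)h$, and $h$ is smooth by H\"ormander's theorem. Let $\chi_j=\chi((U+|v|^2/2)/j)$, where $\chi\in C_c^\infty(\R)$ equals one near zero. Then $A\chi_j=0$ and $\nabla_v\chi_j\to0$ uniformly. Testing with $\chi_j^2h$ gives $\|\chi_jh\|^2\le N_\Sigma\|h\nabla_v\chi_j\|^2\to0$, so $h=0$. The same argument applies to $S-A$. Hence the closure of $L$ is the adjoint of $(S-A,C_c^\infty)$. The other claims follow from this and the core property.
\end{proof}

Decay will follow from a quantitative Gearhart--Pr\"uss theorem.

\begin{theorem}[Wei {\cite[Theorem 1.3]{Wei}}]\label{wei}
Let $\mathsf L$ be m-dissipative on a complex Hilbert space. If $\|(\mathsf L-i\ell)g\|\ge\theta\|g\|$ for all $\ell\in\R$ and $g\in D(\mathsf L)$, then $\|e^{s\mathsf L}\|\le e^{\pi/2-\theta s}$ for $s\ge0$.
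\end{theorem}

We use two known facts about the measure. The first is the inequality of Ding, Song and Sun \cite{DSS}, in the form given in \cite[Section 2]{BD}. The second is \cite[Theorem 1.1(i)]{BD} in finite volume. It requires a bound on the susceptibility, which is recalled there and also follows from Remark~\ref{susc} below.

\begin{theorem}\label{known}
\begin{enumerate}[(i)]
\item For $t\ge0$ and $y\in\X$, let $\Gamma_t(y)$ be the covariance of the probability measure proportional to $e^{y\cdot\phi-t|\phi|^2/2}\mu_U(d\phi)$. Then $0\le\Gamma_t(y)\le\Gamma_t(0)$ entry by entry.
\item There is $\LS<\infty$, independent of $n$, such that $\operatorname{Ent}_{\mu_U}(f^2)\le2\LS\int|\nabla f|^2d\mu_U$.
\end{enumerate}
\end{theorem}

Finally, recall that a Poincar\'e inequality $\Var f\le c\|\nabla f\|^2$, for any Euclidean norm on gradients, implies
\begin{equation}\label{lp}
\|f-\E f\|_p\le Cp\sqrt c\,\|\nabla f\|_p,\qquad p\ge2 .
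\end{equation}
For real $f$ with median zero, apply the inequality to $|f|^{p/2}\operatorname{sgn}f$. For vector-valued $f$, apply the result to $|f-\E f|$.

\section{Hypocoercivity for the $\Phi^4$ Langevin dynamics}

In this section we introduce a decomposition into scales, state the two estimates on which the proof rests, and deduce Theorem~\ref{main} from them.

\subsection{The decomposition into scales}

We use Eldan's stochastic localization \cite{Eld}, which is a reparametrization of the Polchinski flow; see \cite{BBD}. Let $(\phi,v)$ have law $\mu$, let $B$ be an independent Brownian motion in $\X$, and put $y_t=t\phi+B_t$. The parameter $t$ is a scale, corresponding to frequency $\sqrt t$. The time of the dynamics is always called $s$.

Write $\E_t$ for conditional expectation given $(y_u)_{u\le t}$. The conditional law of $\phi$ is the measure in Theorem~\ref{known}(i) with $y=y_t$. For $f=f(\phi)$ we regard
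\begin{gather*}
m_t=\E_t\phi,\qquad \Gamma_t=\nabla_ym_t,\qquad F_t=\E_t\nabla V,\qquad D_t=\nabla_yF_t,\\
c_t=c_t(f)=\nabla_y\E_tf=\Cov_t(\phi,f)
\end{gather*}
as smooth functions of $y=y_t$. The process $\tilde B_t=y_t-\int_0^tm_u\,du$ is a Brownian motion, and $d\E_tf=c_t\cdot d\tilde B_t$. Consequently, for $t\le r\le\infty$ and with $F_\infty=\nabla V$,
\begin{equation}\label{mart}
\V_t:=\E\Var_tf=\int_t^\infty\|c_u\|^2du,\qquad \Cov_t(F_r,f)=\int_t^r\E_t[D_uc_u]\,du .
\end{equation}
Integration by parts in the conditional law gives
\begin{equation}\label{ibp}
C_t^{-1}m_t+F_t=y_t,\qquad\Gamma_t=C_t-C_tD_t,\qquad C_t\E_t\nabla f=c_t+C_t\Cov_t(\nabla V,f).
\end{equation}
For $u>t$, Bayes' formula gives $\nabla_y\E_t[\rho(y_u)]=\Cov_t(\rho(y_u),y_u)/(u-t)$. The conditional covariance of $y_u$ is $(u-t)^2\Gamma_t+(u-t)I$, so
\begin{equation}\label{bayes}
|\nabla_y\E_t[\rho(y_u)]|^2\le\big(|\Gamma_t|_\op+(u-t)^{-1}\big)\E_t|\rho(y_u)|^2 .
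\end{equation}
In the other direction, write $\langle z\rangle=\E[z\mid\phi]$. For $z=z(y_t)$ this is a Gaussian convolution, and
\begin{equation}\label{conv}
\nabla\langle z\rangle=t\langle\nabla_yz\rangle,\qquad|\nabla\langle z\rangle|^2\le t\langle|z|^2\rangle .
\end{equation}

The next lemma is the argument of Gross \cite{Gro}, run along the localization.

\begin{lemma}\label{gross}
For $t>0$ we have $\|\E_tf\|_{2+1/(\LS t)}\le\|f\|$ and $\Var f\le(1+\LS t)\V_t$.
\end{lemma}
\begin{proof}
The law of $y_t$ satisfies the log-Sobolev and Poincar\'e inequalities with constant $\LS t^2+t$. For $f$ bounded above and below by positive constants and $f_t=\E_tf$, It\^o's formula gives $\partial_t\E f_t^q=\frac12q(q-1)\E[f_t^{q-2}|c_t|^2]$. Hence $\|f_t\|_{q(t)}$ is nondecreasing if $-(\LS t^2+t)q'=q-1$, which holds for $q=2+1/(\LS t)$. Likewise $\partial_t\Var f_t\ge\Var f_t/(\LS t^2+t)$. Integrate up to infinity, and extend to general $f$ by approximation.
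\end{proof}

The first main estimate concerns the effective force $F_t$. It is proved in Section~\ref{sec:force}.

\begin{theorem}\label{force}
Fix an even integer $P\ge300$ and put $\kappa=3/P$. There is $t_*\geq2$, independent of $n$, such that for $u\ge t\ge t_*$ and $p\ge2$:
\begin{enumerate}[(i)]
\item For all $y$, $|\Gamma_t|_*\lesssim t^{-1/4}$ and $|\Gamma_t|_\op\le t^{-1}+Ct^{-5/4}\le2/t$.
\item We have $\||D_t|_\op\|_p\lesssim p^3t^{-1/2+3\kappa}$ and, for all $y$,
\[
(\E_t|D_u|_\op^2)^{1/2}\lesssim u^{-1/2+3\kappa}\big(1+t^{-1/2}|m_t|_P^2+t^{-3/2}|m_t|_P^5\big).
\]
\item For all $f\in L^2(\mu_U)$ and $j\ge1$, $\E[|c_t|^2|m_t|_P^j]\le C(j)\,t^{j/3}\|f\|^2$, uniformly in $n$.
\end{enumerate}
\end{theorem}

Let $\Omega_t=\{|m_t|_P>t^{7/20}\}$ be the large field event. Since $7/20>1/3$, parts (ii) and (iii) give, for $u\ge t\ge t_*$,
\begin{equation}\label{large}
\|1_{\Omega_t}c_t\|\lesssim t^{-10}\|f\|,\qquad
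\big\||c_t|\,|D_u|_\op\big\|\lesssim u^{-1/2+3\kappa}\big(t^{1/4}\|c_t\|+t^{-10}\|f\|\big).
\end{equation}
We also have
\begin{equation}\label{hyper}
\|c_t\|_{2+1/(2\LS t)}\lesssim\|f\|,\qquad\|h\cdot F_t\|_p\lesssim p^4t^{3\kappa}|h|\quad(h\in\X).
\end{equation}
The first bound follows from \eqref{bayes} with $\rho=\E_{2t}f$ and Lemma~\ref{gross}. For the second, write $F_t=F_{t_*}+\int_{t_*}^tD_u\,d\tilde B_u$. Apply \eqref{lp} to the odd function $F_{t_*}$ of $y_{t_*}$, and the Burkholder--Davis--Gundy (BDG) inequality to the integral.

For $k\in(\Z/n\Z)^d$ let $e_k(x)=e^{2\pi ik\cdot x}$ and $h_k=h\cdot e_{-k}$. Let $\omega_k^2=1+4n^2\sum_i\sin^2(\pi k_i/n)$ be the symbol of $-\Delta+1$. For the representative of smallest length, $\omega_k\asymp1+|k|$. We write $L_I$ for the operator $L$ with $\Sigma=I$. The second main estimate says that the increments of the effective force oscillate in time. It is proved in Section~\ref{sec:osc}.

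\begin{theorem}\label{osc}
There are an absolute constant $\alpha_0>0$ and a number $r_*$, independent of $n$, such that for $r\ge r_*$, $\omega_k\le r^{\alpha_0}$ and $2\le p\le r^{\alpha_0}$, the function $\Psi_{r,k}=\langle F_{2r}-F_r\rangle_k$ satisfies
\[
\|\Psi_{r,k}\|_p\lesssim r^{1/200},\qquad\|(1-L_I)^{-1}\Psi_{r,k}\|_p\lesssim r^{-1/100}.
\]
\end{theorem}

\subsection{The resolvent estimate}

Fix $M=\max\{8000,2/\alpha_0\}$, and then $P$ such that $3\kappa<1/(10M)$. Let $\ell\in\R$, and let $g\in C_c^\infty+\mathbb C1$ be centered. Put
\[
f=\int g\,d\nu,\qquad\cE=\|(L-i\ell)g\|+\|\nabla_vg\|+\|\Sigma\nabla_vg\| .
\]
The Gaussian Poincar\'e inequality gives $\|g-f\|\le\cE$. Our aim is to show $\|f\|\lesssim\cE$. For $h\in C_c^\infty$, integration by parts yields
\[
\E[g(L_I+i\ell)h]=-\E[h(L-i\ell)g]-\E[(\Sigma+I)\nabla_vg\cdot\nabla_vh].
\]
By Lemma~\ref{gen} it follows that
\begin{equation}\label{test}
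|\E[g(L_I+i\ell)h]|\le\cE\,(\|h\|+\|\nabla_vh\|),\qquad h\in D(L_I).
\end{equation}
In the next two propositions $t\ge\ell^2$, and $t$ exceeds a fixed large constant. We set
\[
c_t=c_t(f),\qquad z=C_t\bar c_t,\qquad Z=\langle z\rangle .
\]
The vector field $Z$ is smooth and bounded with bounded gradient, and $\|Z\|\le t^{-1}\|c_t\|$.

\begin{proposition}\label{upper}
There is a function $\varrho$ with $\int_{t_*}^\infty\varrho(t)^2dt\lesssim\cE^2$ such that
\[
|\E[\nabla f\cdot Z]|\lesssim\big(\varrho(t)+(1+|\ell|)t^{-1}\cE\big)\|c_t\|+t^{-10}\cE\|f\| .
\]
\end{proposition}
\begin{proof}
Let $G=\int(v\otimes v-I)g\,d\nu$. This is a symmetric matrix, and $\|G\|\le\|\nabla_vg\|$ by Gaussian integration by parts and Bessel's inequality. As in \cite{AAMN,CLW}, we take $h=v\cdot Z$ in \eqref{test}. We have
\[
\E[gL_Ih]=\E[G:\nabla Z]-\E[\nabla f\cdot Z]-\E[gh],\qquad|\E[gh]|\le\cE\|Z\| ,
\]
so it remains to bound $\E[G:\nabla Z]$.

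Let $\Theta_j$ be the columns of $\Theta=tC_t\E_tG$ in a real orthonormal basis, and let $\delta$ be the adjoint of $\nabla_y$ for the law of $y_t$. By \eqref{conv} and the symmetry of $\nabla_yc_t=\nabla_y^2\E_tf$,
\[
\E[G:\nabla Z]=\sum_j\E[\Theta_j\cdot\nabla_y\bar c_{t,j}]=\sum_j\E[\bar c_{t,j}\,\delta\Theta_j].
\]
The negative logarithm of the density of $y_t$ has Hessian $t^{-1}-\Gamma_t$. Integrating by parts twice gives, for a bounded Lipschitz vector field $X$,
\begin{equation}\label{div}
\|\delta X\|^2\le\|\nabla_yX\|^2+\E[\bar X\cdot(t^{-1}-\Gamma_t)X].
\end{equation}
Let $\chi\in[0,1]$ be a smooth cutoff in the variable $t^{-7/20}|m_t|_P$, equal to one outside $\Omega_t$ and zero where $|m_t|_P\ge2t^{7/20}$. By Theorem~\ref{force}, $|\nabla_y\chi|\lesssim t^{-3/5}$, and $|D_t|_\op\lesssim t^{-1/5}$ on the support of $\chi$. Since $t^{-1}-\Gamma_t=t^{-1}-C_t+C_tD_t$, \eqref{div} gives
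\[
\sum_j\|\delta(\chi\Theta_j)\|^2\lesssim\varrho(t)^2:=\|\nabla_y\E_tG\|^2+t^{-6/5}\|G\|^2+\|(t^{-1}-C_t)^{1/2}tC_tG\|^2 .
\]
The integral of the first term is at most $\|G\|^2$ by \eqref{mart}. The same holds for the last term, because $\int_0^\infty\omega^2t(t+\omega^2)^{-3}dt=1/2$ for every $\omega>0$.

Finally, $\delta((1-\chi)\Theta_j)$ vanishes outside $\Omega_t$. By \eqref{div} and $\|\nabla_y\E_tG\|^2\le2\|G\|^2/t$, the sum of its squared norms is $O(\|G\|^2)$. By \eqref{large} it contributes $O(t^{-10}\|f\|\|G\|)$.
\end{proof}

\begin{proposition}\label{lower}
We have
\[
\big|\E[\nabla f\cdot Z]-\|c_t\|^2\big|\lesssim t^{-13/20}\V_t^{1/2}\|c_t\|+t^{-10}(\|f\|+\cE)\|f\| .
\]
\end{proposition}
\begin{proof}
By \eqref{ibp}, the difference equals $\sum_k\E[f(\nabla V-F_t)_kz_{-k}]$. Put $r_k=(t+\omega_k^2)^M$, and split the $k$-th coefficient according to
\[
\nabla V-F_t=(F_{r_k}-F_t)+(\langle F_{r_k}\rangle-F_{r_k})+(\nabla V-\langle F_{r_k}\rangle).
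\]

\emph{First term.} By \eqref{mart}, its contribution is $\int_t^\infty\E[(1_{\{r_k>u\}}C_t\bar c_t)\cdot D_uc_u]\,du$, where the indicator acts as a Fourier multiplier. We have
\[
|1_{\{r_k>u\}}C_t|_\op\le\min\{t^{-1},u^{-1/M}\}\le t^{-9/10}u^{-1/(10M)} .
\]
By \eqref{large}, the choice of $\kappa$ and Cauchy--Schwarz in $u$, the contribution is at most a constant times $t^{-9/10}(t^{1/4}\|c_t\|+t^{-10}\|f\|)\V_t^{1/2}$.

\emph{Second term.} Let $q=2+1/(2\LS t)$ and $p=2+8\LS t$, so that $1/p+1/q=1/2$. Given $\phi$, the vectors $y_t$ and $y_{r_k}$ are jointly Gaussian with correlation $(t/r_k)^{1/2}$. By expansion in Hermite polynomials, this number bounds the correlation of any two functions of them. Hence \eqref{hyper} bounds the $k$-th contribution by
\[
(t/r_k)^{1/2}\|f\|\,\|(F_{r_k})_k\|_p\|z_{-k}\|_q\lesssim t^5r_k^{-1/3}\|f\|^2 .
\]
The sum over $k$ is $O(t^{-10}\|f\|^2)$.

\emph{Third term.} Its $k$-th coefficient is the $L^2$-convergent sum of $\Psi=\Psi_{r,k}$ over $r=r_k,2r_k,4r_k,\dots$. Since $r^{\alpha_0}\ge(t+\omega_k^2)^2\ge\max\{p,\omega_k\}$, Theorem~\ref{osc} applies. Let $w=(1-L_I)^{-1}\Psi$ and $h=wZ_{-k}$. Then
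\[
(1-L_I)h=\Psi Z_{-k}-w\,v\cdot\nabla Z_{-k} .
\]
By \eqref{conv} and \eqref{hyper}, $\|Z_{-k}\|_q+\|v\cdot\nabla Z_{-k}\|_q\lesssim\|f\|$. Therefore
\[
\|h\|+\|w\,v\cdot\nabla Z_{-k}\|\lesssim r^{-1/100}\|f\|,\qquad\|(1-L_I)h\|\lesssim r^{1/200}\|f\| .
\]
So $h\in D(L_I)$, and \eqref{energy} gives $\|\nabla_vh\|\lesssim r^{-1/400}\|f\|$. As $\Psi Z_{-k}$ does not depend on $v$, \eqref{test} yields
\[
|\E[f\Psi Z_{-k}]|=|\E[g\Psi Z_{-k}]|\lesssim(1+|\ell|)\,r^{-1/400}(\|f\|+\cE)\|f\| .
\]
Now sum over $r$ and $k$, using $|\ell|\le\sqrt t$ and $r_k^{-1/400}\le(t+\omega_k^2)^{-20}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The two propositions and Young's inequality give
\[
\|c_t\|^2\lesssim\varrho(t)^2+(1+\ell^2)t^{-2}\cE^2+t^{-13/10}\V_t+t^{-10}(\|f\|^2+\cE^2).
\]
Integrate over $t\ge t_0=\max\{t_1,\ell^2\}$, where $t_1$ is large. Since $\V_t\le\V_{t_0}$, the third term can be absorbed, and
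\begin{equation}\label{high}
\V_{t_0}\le C(\cE^2+t_0^{-9}\|f\|^2)
\end{equation}
with $C$ independent of $t_1$. Fix $t_1$ so large that $C(1+\LS t_1)t_1^{-9}\le1/2$.

If $\ell^2\le t_1$, then Lemma~\ref{gross} and \eqref{high} give $\|f\|\lesssim\cE$. If $\ell^2>t_1$, take $h=\langle\E_{t_0}\bar f\rangle$ in \eqref{test}. Then $\E[gh]=\|\E_{t_0}f\|^2$ and $L_Ih=v\cdot\nabla h$, so \eqref{conv} gives
\[
|\ell|\,\|\E_{t_0}f\|^2\le(1+\sqrt{t_0})\,\cE\,\|\E_{t_0}f\| .
\]
Thus $\|\E_{t_0}f\|\le2\cE$. Since $\|f\|^2=\|\E_{t_0}f\|^2+\V_{t_0}$, we again obtain $\|f\|\lesssim\cE$.

In both cases $\|g\|\lesssim\cE$. By \eqref{energy},
\[
\|\nabla_vg\|^2+\|\Sigma\nabla_vg\|^2\le(c_\Sigma^{-1}+N_\Sigma)\|(L-i\ell)g\|\,\|g\| .
\]
As $c_\Sigma^{-1}+N_\Sigma\ge2$, we conclude that $\|g\|\lesssim(c_\Sigma^{-1}+N_\Sigma)\|(L-i\ell)g\|$. By Lemma~\ref{gen}, the functions $g$ considered form a core for $L$ on the centered functions. Theorem~\ref{wei} completes the proof.
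\end{proof}

\section{The effective force}\label{sec:force}

We now prove Theorem~\ref{force}. We expand $F_t$ to second order and close an estimate for the remainder. This is in the spirit of the flow equation methods of \cite{Duch,GM}, but here the a priori control comes from Theorem~\ref{known}(i) and holds for every $y$.

\subsection{A second order expansion}

Put
\[
b_t=t^{\kappa/2}(|m_t|_P+t^{1/4}),\qquad\eta_t=b_t^2/t\ge t^{-1/2+\kappa},\qquad\psi_t=m_t^2-C_0(0)+C_t(0).
\]
We write $C_t^2=-\partial_tC_t$ for the operator square, and $C_t^{\circ j}$ for the pointwise $j$-th power of the kernel. By Parseval's identity, $C_t^2(0)=|C_t|_*^2\lesssim(1+t)^{-1/2}$. Integrating in $t$ gives, for $t\ge2$,
\[
0\le C_0(0)-C_t(0)\lesssim t^{1/2},\qquad|C_0^{\circ3}-C_t^{\circ3}|_1\le3\int_0^t|C_u|_*^4\,du\lesssim\log t .
\]
Let $Jh=|C_0|_3^3h-C_0^{\circ3}*h$. This is a graph Laplacian with nonnegative weights. The standard bound $C_0(x)\lesssim1/\operatorname{dist}(x,0)$ shows that its symbol is $O(\log(1+\omega_k))$. Hence
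\begin{equation}\label{J}
|C_tJ|_\op\lesssim t^{-1}\log t,\qquad|C_tJ|_*\lesssim t^{-1/4}\log t .
\end{equation}

\begin{proposition}\label{exp}
For $t_*$ large enough, Theorem~\ref{force}(i) holds. Moreover, for $u\ge t\ge t_*$, $p\ge1$ and all $y$,
\begin{align}
(\E_tb_u^p)^{1/p}&\lesssim\sqrt p\,u^{\kappa/2}(|m_t|_P+u^{1/4}),\label{mom}\\
|F_t-\lambda m_t^3-6\lambda^2Jm_t|_{P/3}&\lesssim t^{1/2}b_t+t^{-3/2}b_t^5,\label{F}\\
|D_t|_\op&\lesssim\eta_t+t^{-2}b_t^5,\label{D1}\\
|D_t-3\lambda\psi_tC_t|_\op&\lesssim\eta_t^2+(1+\eta_t)t^{-2}b_t^5.\label{D2}
\end{align}
\end{proposition}
\begin{proof}
\emph{Step 1: an a priori assumption.} Fix $t\ge t_*$, and assume for now that
\begin{equation}\label{apriori}
\Gamma_u(0)\le2C_u\quad\text{as quadratic forms, for all }u\ge t .
\end{equation}
The convolution kernel $\Gamma_u(0)$ then has $L^1$ norm at most $2/u$ and $L^2$ norm $O(u^{-1/4})$. By Theorem~\ref{known}(i), the operators $\mathsf T\in\{C_u,\Gamma_u(y)\}$ have norm at most $2/u$ on every $L^q$, and $|\mathsf T|_*\lesssim u^{-1/4}$. Interpolation and the inequalities of H\"older and Young give, for $q\ge2$,
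\begin{equation}\label{young}
|h\mathsf T|_\op+|\mathsf Th|_\infty\lesssim u^{-1+3/(2q)}|h|_q .
\end{equation}
Here $h\mathsf T$ is $\mathsf T$ followed by multiplication by $h$. The bound on $|\mathsf Th|_\infty$ also holds for vector-valued $h$, and we apply it to the rows of a kernel. The martingale $m_u(x)-m_t(x)$ has quadratic variation $O(\sqrt u)$, which proves \eqref{mom}.

Put $R_u=\Gamma_u-C_u$ and $\tilde R_u=R_u+3\lambda C_u\psi_uC_u$. By \eqref{young} with $q=P/2$, $|C_u\psi_uC_u|_*\lesssim u^{-1/4}\eta_u$. Hence
\begin{equation}\label{triv}
|\tilde R_u|_*\lesssim u^{-1/4}(1+\eta_u).
\end{equation}
Let $\theta\ge1$ be the least number such that $|\tilde R_u|_*\le\theta u^{-1/4}\eta_u^2$ for all $u\ge t$ and all $y$. It is finite. For bounded $u$ this follows from \eqref{triv}. For fixed $n$ and large $u$, the conditional law has a potential with Hessian at least $u/2$. Then $|D_u|_\op\le C(n)(1+|m_u|^2)/u$, and $|\tilde R_u|_*\le C(n)\eta_u/u$ by \eqref{ibp}.

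By the definition of $\theta$,
\[
|R_u|_*\lesssim u^{-1/4}\min\{1,\eta_u+\theta\eta_u^2\}\lesssim\sqrt\theta\,u^{-1/4}\eta_u .
\]
With $k_u(x)=C_u(x)\,C_u^2(x)$, expanding $(C_u+R_u)^2$ therefore gives, uniformly in $x$ and $z$,
\begin{equation}\label{qv}
\begin{aligned}
\Gamma_u^2(x,z)&=C_u^2(x-z)+O(\theta u^{-1/2}\eta_u),\\
\Gamma_u^2(x,x)&=C_u^2(0)-6\lambda(k_u*\psi_u)(x)+O(\theta u^{-1/2}\eta_u^2).
\end{aligned}
\end{equation}

\emph{Step 2: the expansion.} Since $dm_u=\Gamma_u\,d\tilde B_u$, It\^o's formula gives
\[
\E_t\phi(x)^3=m_t(x)^3+3\int_t^\infty\E_t[m_u(x)\Gamma_u^2(x,x)]\,du .
\]
Insert the second line of \eqref{qv}. The drift of $m_u(x)\psi_u(z)$ is
\[
m_u(x)\big(\Gamma_u^2(z,z)-C_u^2(0)\big)+2m_u(z)\Gamma_u^2(x,z).
\]
So the first line of \eqref{qv} gives
\begin{multline*}
\E_t[m_u(x)\psi_u(z)]=m_t(x)\psi_t(z)+2m_t(z)(C_t-C_u)(x-z)\\
+\int_t^u\E_t\,O\big(\theta r^{-1/2}\eta_r(|m_r(x)|+|m_r(z)|)\big)\,dr .
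\end{multline*}
Now use
\[
\int_t^\infty k_u\,du=\tfrac12C_t^{\circ2},\qquad\int_t^\infty k_u\,(C_t-C_u)\,du=\tfrac16C_t^{\circ3},\qquad|C_t^{\circ2}|_1\lesssim t^{-1/2},
\]
together with the definition of $a_n$. We obtain
\begin{equation}\label{expansion}
\begin{aligned}
F_t={}&\lambda m_t^3-3\lambda(C_0(0)-C_t(0))m_t+6\lambda^2Jm_t+\Upsilon_tm_t\\
&-9\lambda^2m_t\,(C_t^{\circ2}*\psi_t)+\int_t^\infty\E_t[\rho_u(y_u)]\,du .
\end{aligned}
\end{equation}
Here $\Upsilon_th=ah+6\lambda^2(C_0^{\circ3}-C_t^{\circ3})*h$ has norm $O(\log t)$ on every $L^q$, and
\[
|\rho_u|_P\lesssim\theta|m_u|_P(u^{-1/2}\eta_u^2+u^{-1}\eta_u)\lesssim\theta u^{-5/2}b_u^5 .
\]
By \eqref{mom}, $(\E_tb_u^{10})^{1/2}\lesssim(u/t)^{5/4+5\kappa/2}b_t^5$, and the exponent is less than $3/2$. So the integral in \eqref{expansion} is $O(\theta t^{-3/2}b_t^5)$ in $L^P$. By \eqref{bayes}, its $y$-derivative $\mathsf T_2$ satisfies
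\[
\big|\,x\mapsto|\mathsf T_2(x,\cdot)|\,\big|_P\lesssim\theta t^{-2}b_t^5 .
\]
In particular $|\mathsf T_2|_\op\lesssim\theta t^{-2}b_t^5$.

\emph{Step 3: the bound on $\theta$.} Differentiating \eqref{expansion} gives
\begin{equation}\label{Dexp}
D_t=3\lambda\psi_t\Gamma_t+6\lambda^2J\Gamma_t+\Upsilon_t\Gamma_t+\mathsf T_1+\mathsf T_2,
\end{equation}
where $\mathsf T_1h=-9\lambda^2\big[(C_t^{\circ2}*\psi_t)\Gamma_th+2m_t\,C_t^{\circ2}*(m_t\Gamma_th)\big]$. As in \eqref{young}, $|\mathsf T_1|_\op\lesssim t^{-1/2}\eta_t$ and $|C_t\mathsf T_1|_*\lesssim t^{-3/4}\eta_t$. Since $\tilde R_t=-C_t(D_t-3\lambda\psi_tC_t)$, \eqref{J} and \eqref{young} give
\begin{align*}
|\tilde R_t|_*&\lesssim\eta_t|R_t|_*+t^{-5/4}\log t+t^{-3/4}\eta_t+\theta t^{-3+\kappa/2}b_t^5\\
&\lesssim t^{-1/4}\eta_t^2\big(\sqrt\theta+\theta\,b_t\,t^{-3/4+\kappa/2}\big).
\end{align*}
If $\eta_t\le1$, then $b_tt^{-3/4+\kappa/2}\le t^{-1/5}$. If $\eta_t>1$, we use \eqref{triv} instead. The same argument applies at every scale $u\geq t$. Hence $\theta\lesssim\sqrt\theta+t_*^{-1/5}\theta$, and $\theta\lesssim1$ for $t_*$ large.

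Now \eqref{F} follows from \eqref{expansion}, because $t^{-1/2}b_t^3$ is the geometric mean of the two terms on its right side. In \eqref{Dexp}, write $J\Gamma_t=JC_t(1-D_t)$ and use \eqref{J}. After absorbing the term containing $D_t$ we get \eqref{D1}. Writing also $\psi_t\Gamma_t=\psi_tC_t(1-D_t)$ gives \eqref{D2}.

\emph{Step 4: removing the assumption.} For fixed $n$, \eqref{apriori} holds for large $t$ by the Brascamp--Lieb inequality. Suppose it holds for some $t\ge t_*$. At $y=0$ we have $m_t=0$, all operators are Fourier multipliers, and \eqref{D1} gives $|D_t|_\op\lesssim t^{-1/4}$. So $\Gamma_t(0)\le(1+Ct^{-1/4})C_t\le\frac32C_t$. By continuity in $t$, \eqref{apriori} holds down to $t=t_*$. The last inequality and Theorem~\ref{known}(i) give Theorem~\ref{force}(i).
\end{proof}

\subsection{Large fields and the proof of Theorem~\ref{force}}

The next lemma uses the quartic growth of the potential. Put
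\[
\mathcal M=-\Delta+1+6\lambda^2J,\qquad\zeta=y_t-tm_t=\E_tB_t,\qquad\xi=(\mathcal M+t^{2/3})^{-1}\zeta .
\]

\begin{lemma}\label{quartic}
After increasing $t_*$, we have $|m_t|_P\lesssim t^{1/3}+|\xi|_P$ for all $t\ge t_*$ and all $y$.
\end{lemma}
\begin{proof}
Suppose that $\beta=|m_t|_P\ge t^{1/3}$ and $|\xi|_P\le\epsilon\beta$, with $\epsilon>0$ small. Let $u=\max\{t,\beta^2\}\le\beta^3$. We apply \eqref{F} at scale $u$ and take $\E_t$. By \eqref{mom} and $|\E_tm_u^3-m_t^3|_P\lesssim\sqrt u\,\beta$,
\[
|F_t-\lambda m_t^3-6\lambda^2Jm_t|_{P/3}\lesssim\beta^{11/4}.
\]
By \eqref{ibp}, the function $h=m_t-\xi$ therefore satisfies $\mathcal Mh+\lambda m_t^3=t^{2/3}\xi+O(\beta^{11/4})$ in $L^{P/3}$. Pair this with $h^{P-3}$. Since $-\Delta$ and $J$ are graph Laplacians and $P-3$ is odd, $\mathcal Mh\cdot h^{P-3}\ge0$. For $\epsilon$ small we get $\frac\lambda2\beta^P\le2(\epsilon\beta^3+C\beta^{11/4})\beta^{P-3}$. This is impossible if $\epsilon<\lambda/8$ and $t$ is large.
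\end{proof}

\begin{remark}\label{susc}
We have $\xi(x)=h_x\cdot\zeta$ with $t|h_x|^2\lesssim t^{2/3}$. As $\zeta=\E_tB_t$, Lemma~\ref{quartic} bounds $\E|m_{t_*}|^2$. So the susceptibility $\E(1\cdot\phi)^2\le\E|m_{t_*}|^2+2/t_*$ is bounded uniformly in $n$. Theorem~\ref{known}(ii) has not been used so far in this section.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{force}]
Part (i) is proved, and the conditional bound in (ii) follows from \eqref{mom} and \eqref{D1}. Each $m_{t_*}(x)$ is an odd function of $y_{t_*}$ with bounded Lipschitz constant, so it is sub-Gaussian by the log-Sobolev inequality. With \eqref{mom} this gives
\begin{equation}\label{b}
\|b_t\|_p\lesssim\sqrt p\,t^{1/4+\kappa/2},
\end{equation}
and the rest of (ii) follows.

For (iii), note that $|\Gamma_t|_\op\le2/t$ for all $y$ implies $\E_te^{h\cdot(\phi-m_t)}\le e^{|h|^2/t}$. By Cauchy--Schwarz, for every $h\in\X$,
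\begin{align*}
|c_t|^2&\le\E_t\big[|f|^2e^{-th\cdot(\phi-m_t)}\big]\sup_{|e|=1}\E_t\big[|e\cdot(\phi-m_t)|^2e^{th\cdot(\phi-m_t)}\big]\\
&\lesssim e^{2t|h|^2}\,\E_t\big[|f|^2e^{-th\cdot(\phi-m_t)}\big].
\end{align*}
Since $\zeta-t(\phi-m_t)=B_t$ is independent of $\phi$, it follows that
\[
\E[|c_t|^2e^{h\cdot\zeta}]\lesssim e^{3t|h|^2}\|f\|^2 .
\]
Taking for $h$ the multiples of $h_x$, we obtain $\E[|c_t|^2|\xi(x)|^j]\le C(j)t^{j/3}\|f\|^2$ for all $x$ and $j$. Average over $x$ for $j\ge P$, use H\"older's inequality for smaller $j$, and apply Lemma~\ref{quartic}.
\end{proof}

\subsection{A Poincar\'e inequality in $H^{-1+\eps}$}

Let $f\in C^1(\X)$ have a gradient of polynomial growth. Then
\begin{equation}\label{grad}
|c_t(f)|\lesssim t^{-1}\E_t|\nabla f|,\qquad t\ge t_* .
\end{equation}
Indeed, $c_u=\E_u[f\phi]-m_u\E_uf$ has drift $-\Gamma_uc_u$. So Theorem~\ref{force}(i) and Gronwall's lemma give $|c_t|\lesssim(u/t)\E_t|c_u|$. By \eqref{ibp}, $\limsup_{u\to\infty}u\,\E_t|c_u|\le\E_t|\nabla f|$.

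\begin{theorem}\label{poinc}
For every $\eps>0$, uniformly in $n$,
\[
\Var_{\mu_U}f\lesssim\E\big|(-\Delta+1)^{-(1-\eps)/2}\nabla f\big|^2 .
\]
Moreover, $\gamma_k=\E|\phi_k|^2$ satisfies $\gamma_k\asymp\omega_k^{-2}$ and $|\gamma_k^{-1}-\omega_k^2|\lesssim\omega_k^{1+\eps}$.
\end{theorem}
\begin{proof}
We may assume $\eps=8\kappa$ and $\E f=0$. For $t_0\ge t_*$ let $\mathcal N^2=\int_{t_0}^\infty t^\eps\|c_t\|^2dt$, which is finite by \eqref{grad}. Lemma~\ref{gross} and Cauchy--Schwarz give
\[
\|f\|^2\lesssim t_0\mathcal N^2,\qquad\int_{t_0}^\infty u^{-1/2+3\kappa}\|c_u\|\,du\lesssim\mathcal N .
\]
Pair the last identity in \eqref{ibp} with $\bar c_t$. By \eqref{mart} and \eqref{large}, for $t\ge t_0$,
\[
\|c_t\|^2\lesssim\|c_t\|\,\|C_t\nabla f\|+t^{-1}\big(t^{1/4}\|c_t\|+t^{-10}\|f\|\big)\mathcal N .
\]
Hence $\|c_t\|^2\lesssim\|C_t\nabla f\|^2+t^{-3/2}\mathcal N^2$. Multiply by $t^\eps$, integrate, and fix $t_0$ large enough to absorb the last term. Since $\int_0^\infty t^\eps(t+\omega^2)^{-2}dt\lesssim\omega^{-2+2\eps}$, we see that $\mathcal N^2$, and with it $\|f\|^2$, is bounded by the right side of the claimed inequality.

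Next, $\E[f\nabla V]=\E[fF_{t_0}]+\int_{t_0}^\infty\E[D_uc_u]\,du$ has norm $O(\mathcal N)$ by \eqref{hyper} and Theorem~\ref{force}(ii). Take $f=\bar\phi_k$. Since $\E[\bar\phi_k(\nabla U)_k]=1$, we get $|1-\omega_k^2\gamma_k|\lesssim\omega_k^{-1+\eps}$. Finally, for a fixed large $t$,
\[
\gamma_k\ge\E[e_{-k}\cdot\Gamma_te_k]\ge(t+\omega_k^2)^{-1}(1-\E|D_t|_\op)\gtrsim\omega_k^{-2}.\qedhere
\]
\end{proof}

\section{Oscillation of the ultraviolet force}\label{sec:osc}

This section proves Theorem~\ref{osc}. Let $X(s)=(\phi(s),v(s))$ be the stationary solution of \eqref{sde} with $\Sigma=I$. It does not explode, because $L_I$ applied to the energy is bounded above, and by Lemma~\ref{gen} its generator on $H$ is $L_I$. Put
\[
\A_\tau G=\frac1\tau\int_0^\tau G(X(s))\,ds .
\]
Let $h=h(\phi)$, let $p\ge2$, and let $p'$ be the conjugate exponent. Since $\partial_sh(\phi(s))=v\cdot\nabla h$, stationarity gives
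\begin{equation}\label{slow}
\big|\E[Gh]-\E[\A_\tau G\;h(\phi(0))]\big|\le\tau\|G\|_p\|\nabla h\|_{p'} .
\end{equation}

\subsection{Polynomials and resonances}

We estimate polynomials by iterating the Poincar\'e inequality, as in \cite{AW}. For a tensor on $\X^2$, let $[\,\cdot\,]$ be the Hilbert--Schmidt norm with weight $\omega_l^{-1+\eps}$ for the direction $\phi_l$ and weight one for $v_l$. Let $G$ be an odd polynomial in $X=(\phi,v)$ of degree at most five, and put $G^\circ=G-\E[\nabla G]\cdot X$. The even order derivatives of $G$ are centered. So Theorem~\ref{poinc}, tensorized with $\nu$, and five applications of \eqref{lp} give
\begin{equation}\label{poly}
\|G^\circ\|_p+\|\nabla_vG^\circ\|_p\lesssim p^5\big([\E\nabla^3G]+[\nabla^5G]\big).
\end{equation}
If $G$ is homogeneous of degree $j$, with coefficients $\sigma$ in the variables $\phi_l$ and $v_l/\omega_l$, then
\[
[\nabla^jG]^2\lesssim\sum|\sigma(k_1,\dots,k_j)|^2\prod_i\omega_{k_i}^{-2+2\eps}.
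\]
We say that $G$ has \emph{momentum} $k$ if the indices in each of its monomials sum to $k$. By Young's inequality in $\ell^{3/2}$, a cubic of fixed momentum with $|\sigma|\le1$ and all $\omega_{k_i}\le K$ satisfies
\begin{equation}\label{cubic}
[\nabla^3G]\lesssim K^{4\eps}.
\end{equation}

Let $\Pi$ be the orthogonal projection in $H$ onto linear functions of $\phi$. By translation invariance, it maps a polynomial of momentum $k$ to a multiple of $\phi_k$.

\begin{definition}
Let $K\in\{1,2,4,\dots\}$. A \emph{block} of scale $K$ and momentum $k$ is a function
\[
Q=(1-\Pi)\sum\sigma(k_1,k_2,k_3)\,\phi_{k_1}\phi_{k_2}\phi_{k_3},\qquad|\sigma|\le1,
\]
where the sum is over $k_1+k_2+k_3=k$ with $K\le\max_i\omega_{k_i}<2K$. For $\sigma=1$ we write $Q_{K,k}$. A triple in this sum is \emph{resonant} if $\min_i\omega_{k_i}\le K^{4/5}$, or if $|\omega_{k_1}\pm\omega_{k_2}\pm\omega_{k_3}|\le K^{4/5}$ for some choice of signs.
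\end{definition}

We have $(1-\Pi)G=(1-\Pi)G^\circ$ for $G=G(\phi)$, and $\|\phi_k\|_p\lesssim p\,\omega_k^\eps\gamma_k^{1/2}$. So \eqref{poly} and \eqref{cubic} give the first of the following relations. The second follows from $\E[\bar\phi_k(\nabla U)_k]=1$:
\begin{equation}\label{block}
\|Q\|_p\lesssim p^5K^{5\eps},\qquad(\nabla U)_k=\gamma_k^{-1}\phi_k+\lambda\sum_KQ_{K,k} .
\end{equation}

\begin{lemma}\label{count}
If $\omega_k\le K^{1/2}$, then the sum of $\prod_i\omega_{k_i}^{-2}$ over the resonant triples is $O(K^{-1/15})$.
\end{lemma}
\begin{proof}
We may assume that $K$ is large and that $d=3$, since the sum for $d=2$ is part of the sum for $d=3$. By symmetry let $\omega_{k_1}\ge\omega_{k_3}\ge\omega_{k_2}$. Then $\omega_{k_1},\omega_{k_3}\asymp K$. Define
\[
\Xi(l)=n\,(e^{2\pi il_j/n}-1)_{j=1,2,3}\in\mathbb C^3=\R^6,\qquad\text{so that}\quad|\Xi(l)-\Xi(l')|^2=\omega_{l-l'}^2-1 .
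\]
The triangle with vertices $0,\Xi(k_1),\Xi(-k_2)$ has side lengths $\omega_{k_i}+O(K^{1/2})$. For a resonant triple, Heron's formula bounds its area by $O(K^{19/10})$. So $\Xi(-k_2)$ lies within $O(K^{9/10})$ of a segment of length $O(K)$ determined by $k_1$. This region is covered by $O(K^{1/10})$ balls of radius $K^{9/10}$, each containing $O(K^{27/10})$ points $\Xi(l)$. Thus there are $O(K^{14/5})$ choices of $k_2$ for each $k_1$. The sum of $\omega_l^{-2}$ over any $N$ points is $O(N^{1/3})$. The total is therefore $O(K^3K^{-4}K^{14/15})$.
\end{proof}

\subsection{Time averages of blocks}

The following proof uses a normal form in the sense of \cite{Sha}. Its remainder again contains the whole force, so we argue by induction from high scales to low scales.

\begin{proposition}\label{blocks}
There are an absolute constant $\alpha>0$ and a number $K_0$, independent of $n$, with the following property. If $Q$ is a block of scale $K\ge K_0$ and momentum $k$, with $\omega_k\le K^\alpha$, then
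\[
\|\A_\tau Q\|_p\le K^{-1/40}\qquad\text{for }2\le p\le K^\alpha\text{ and }\tau\ge K^{-3/4}.
\]
\end{proposition}
\begin{proof}
Given a small $\alpha$, fix an integer $M\ge\max\{800,2/\alpha\}$, and put $\eps=\alpha/M$ and $K'=K^M$. In this proof, $\prec$ means $\lesssim$ up to a factor $K^{C\alpha}$, where $C$ is absolute. In particular $p\prec1$ and $(K')^\eps\prec1$.

For fixed $n$, blocks of sufficiently large scale vanish. So we may assume the claim for all scales at least $K'$, and prove it for $K$. By stationarity it suffices to consider $K^{-3/4}\le\tau\le2K^{-3/4}$.

\emph{Step 1: removing the highest scales.} For $\omega_j<2K$ let
\[
I_j(s)=\lambda\sum_{K''\ge K'}\int_0^sQ_{K'',j}(X(s'))\,ds',\qquad\tilde v_j=v_j+I_j .
\]
Use the induction hypothesis when $s\ge(K'')^{-3/4}$, and \eqref{block} otherwise. This gives
\begin{equation}\label{I}
\|I_j(s)\|_{3p}\lesssim(K')^{-1/40}\le K^{-20},\qquad s\le1 .
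\end{equation}
Let $G_j=\lambda\sum\phi_{l_1}\phi_{l_2}\phi_{l_3}$, summed over $l_1+l_2+l_3=j$ with all $\omega_{l_i}<K'$. By \eqref{block},
\[
d\tilde v_j=-(\omega_j^2\phi_j+v_j+N_j)\,ds+\sqrt2\,dW_j,\qquad N_j=G_j^\circ+\beta_j\phi_j .
\]
By \eqref{cubic} and Theorem~\ref{poinc}, $[\nabla^3G_j]\prec1$ and $|\beta_j|\le|\gamma_j^{-1}-\omega_j^2|+\gamma_j^{-1/2}\|G_j^\circ\|\prec K$.

\emph{Step 2: the normal form.} Let $Q_{\mathrm{nr}}$ and $Q_{\mathrm{res}}$ be the nonresonant and resonant parts of the homogeneous cubic that defines $Q$. By Lemma~\ref{count}, $\|Q_{\mathrm{res}}^\circ\|_p\prec K^{-1/30}$. Put $\phi_l^\pm=\frac12(\phi_l\mp iv_l/\omega_l)$ and
\[
Y=\sum_{\text{nonresonant}}\ \sum_{\iota\in\{\pm\}^3}\frac{\sigma(k_1,k_2,k_3)\,\phi_{k_1}^{\iota_1}\phi_{k_2}^{\iota_2}\phi_{k_3}^{\iota_3}}{i(\iota_1\omega_{k_1}+\iota_2\omega_{k_2}+\iota_3\omega_{k_3})} .
\]
Then $Y$ is odd in $v$, and $\sum_j(v_j\partial_{\phi_j}-\omega_j^2\phi_j\partial_{v_j})Y=Q_{\mathrm{nr}}$. No two indices of a nonresonant triple sum to zero, since the third would then equal $k$. Hence $\E\nabla Y=0$ and $\Delta_vY=0$. By \eqref{poly} and \eqref{cubic},
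\[
[\nabla^3Y]+\|Y\|_p+\|\nabla_vY\|_p+\|v\cdot\nabla_vY\|_p\prec K^{-4/5}.
\]
Apply It\^o's formula to $Y(\phi,\tilde v)$ on $[0,\tau]$, and then replace $\tilde v$ by $v$ in every term. There are $O(K^6)$ monomials, and $v_j$, $\omega_j^2\phi_j$ and $N_j$ have $L^{3p}$ norm $\prec K$. So by \eqref{I} the replacement costs $\prec K^{-13}$. With the BDG inequality for the martingale term, we obtain
\begin{equation}\label{nf}
\Big\|\A_\tau\Big(Q_{\mathrm{nr}}-\sum_jN_j\partial_{v_j}Y\Big)\Big\|_p\prec\tau^{-1}K^{-4/5}\le K^{-1/20}.
\end{equation}

\emph{Step 3: the remainder.} We apply \eqref{poly} to $G=\sum_jN_j\partial_{v_j}Y$. Each $\partial_{v_j}Y$ is a centered quadratic with coefficients $O(K^{-8/5})$. For the top order part,
\[
[\nabla^5G]^2\lesssim\sum_j[\nabla^3G_j]^2[\nabla^2\partial_{v_j}Y]^2\prec[\nabla^3Y]^2\prec K^{-8/5},
\]
because before symmetrization the first three indices determine $j$.

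Since $\E\partial_{v_j}Y=0$ and $\E\nabla G_j^\circ=0$, Leibniz' rule shows that $\E\nabla^3G$ is the third derivative of the sum of two cubics. The first is $\sum_j\beta_j\phi_j\partial_{v_j}Y$, with coefficients $\prec K^{-3/5}$. The second arises by replacing one factor of $G_j$ and one factor of $\partial_{v_j}Y$ by their covariance. Its coefficients are bounded by a constant times $K^{-8/5}\sum_{\omega_l<2K}\gamma_l\lesssim K^{-3/5}$. Thus $\|G^\circ\|_p\prec K^{-3/5}$ by \eqref{cubic}. As $G$ is even in $v$ and has momentum $k$, $G-G^\circ$ is a multiple of $\phi_k$.

Combining this with \eqref{nf} and the bound on $Q_{\mathrm{res}}^\circ$, we find a number $\beta$ such that
\[
\|\A_\tau(Q+\beta\phi_k)\|_p\prec K^{-1/30}.
\]

\emph{Step 4: the linear term.} Apply \eqref{slow} to $Q+\beta\phi_k$ and $h=\bar\phi_k$, with exponent two. Since $\E[Q\bar\phi_k]=0$,
\[
|\beta|\gamma_k\le\gamma_k^{1/2}\|\A_\tau(Q+\beta\phi_k)\|+\tau\big(\|Q\|+|\beta|\gamma_k^{1/2}\big).
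\]
As $\gamma_k\gtrsim K^{-2\alpha}$, this gives $|\beta|\prec K^{-1/30}$. Hence $\|\A_\tau Q\|_p\prec K^{-1/30}$. Choosing first $\alpha$ small and then $K_0$ large closes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{osc}}

Let $\alpha_0\le9\alpha/20$ be small, and take $\kappa,\eps\le\alpha_0$. Now $\prec$ means $\lesssim$ up to a factor $r^{C\alpha_0}$ with $C$ absolute. Write $\Psi=\Psi_{r,k}$. By the BDG inequality and Theorem~\ref{force}(ii), $\|\Psi\|_p\prec1$. For small $\alpha_0$ this is the first claim.

We compare $\Psi$ with the polynomial
\[
Q=\lambda(1-\Pi)\big((2rC_{2r}\phi)^3-(rC_r\phi)^3\big)_k .
\]
It is a sum over $K$ of blocks of scale $K$, multiplied by $O(\min\{K^2/r,r/K^2\})$. So $\|Q\|_p\prec1$. Using \eqref{block} for $K<r^{9/20}$ and Proposition~\ref{blocks} for the other scales, we get
\begin{equation}\label{Qav}
\|\A_\tau Q\|_p\lesssim r^{-1/100},\qquad\tau\ge r^{-3/10}.
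\end{equation}

We claim that $R=\Psi-Q$ satisfies $\|\nabla R\|_p\prec r^{1/4}$. By \eqref{D2} and \eqref{b}, $\||D_r-3\lambda\psi_rC_r|_\op\|_p\prec r^{-3/4}$. By \eqref{ibp}, $C_ry_r-m_r=C_rF_r$, and $\||C_rF_r|_{P/3}\|_{2p}\prec1$ by \eqref{F} and \eqref{J}. So by \eqref{young} we may replace $m_r^2$ in $\psi_r$ by $(C_ry_r)^2$, with an error of the same size $r^{-3/4}$. Further, $\langle(C_ry_r)^2\rangle-(rC_r\phi)^2$ is a constant. Now \eqref{conv} shows that the derivative of
\[
\langle F_r\rangle-\lambda(rC_r\phi)^3
\]
is a deterministic multiple of $C_r$, up to an error whose operator norm is $\prec r^{1/4}$ in $L^p$. The same holds with $2r$ in place of $r$. Therefore $R=\beta\phi_k+R'$, where $R'$ is odd and $\|\nabla R'\|_p\prec r^{1/4}$. The Poincar\'e inequality and $\|R\|\prec1$ give $|\beta|\prec r^{1/4}$, which proves the claim.

Now let $h=|R|^{p-2}\bar R$. Then $\|h\|_{p'}=\|R\|_p^{p-1}$ and $\|\nabla h\|_{p'}\prec r^{1/4}\|R\|_p^{p-2}$. By \eqref{mart}, \eqref{grad} and Theorem~\ref{force}(ii),
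\[
|\E[\Psi h]|\le\int_r^{2r}\||D_u|_\op\|_p\,\|c_u(h)\|_{p'}\,du\prec r^{-1/2}\|\nabla h\|_{p'} .
\]
By \eqref{slow} and \eqref{Qav} with $\tau=r^{-3/10}$,
\[
|\E[Qh]|\lesssim r^{-1/100}\|h\|_{p'}+r^{-3/10}\|Q\|_p\|\nabla h\|_{p'} .
\]
Since $\|R\|_p^p=\E[\Psi h]-\E[Qh]$, we obtain
\[
\|R\|_p^2\lesssim r^{-1/100}\|R\|_p+r^{-1/20+C\alpha_0}.
\]
For $\alpha_0$ small it follows that $\|R\|_p\lesssim r^{-1/100}$. So \eqref{Qav} also holds for $\Psi$. Finally,
\[
(1-L_I)^{-1}\Psi=\int_0^\infty\tau e^{-\tau}\,\E[\A_\tau\Psi\mid X(0)]\,d\tau ,
\]
and the range $\tau<r^{-3/10}$ contributes at most $r^{-3/5}\|\Psi\|_p$. This proves Theorem~\ref{osc}, and completes the proof of Theorem~\ref{main}.\qed

\section{Applications}

\subsection{The Fokker--Planck equation}

The law of the dynamics started from $\rho_0\mu$ is $\rho_s\mu$, with $\rho_s=T_s^*\rho_0$. An operator and its adjoint have the same norm. So for every probability density $\rho_0\in H$, Theorem~\ref{main} gives
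\[
\int(\rho_s-1)^2d\mu\le e^{\pi}\exp\Big(-\frac{2c\,s}{c_\Sigma^{-1}+N_\Sigma}\Big)\int(\rho_0-1)^2d\mu .
\]
In particular, the time needed to reduce the $\chi^2$-divergence by a given factor stays bounded as the lattice is refined.

\subsection{The continuum limit}

Let $X^n(s)$, $s\in\R$, be the stationary solution of \eqref{sde} with $\Sigma=I$. We identify it with its Fourier coefficients $(\phi_k,v_k)_{k\in\Z^d}$, set to zero outside the centered fundamental domain. As for the energy solutions of \cite{GJ}, the nonlinearity of the limit is defined only after integration in time.

\begin{theorem}\label{limit}
The laws of $X^n$ are tight in $C(\R;\mathbb C^2)^{\Z^d}$. Every limit point $X$ is stationary. Its one-time law is the product of a continuum $\Phi^4_d$ measure, that is, a limit point of the measures $\mu_U$, and white noise. It satisfies $d\phi_k=v_k\,ds$ and
\[
v_k(s)-v_k(0)=-\int_0^s(v_k+\gamma_k^{-1}\phi_k)\,ds'-\lambda\sum_K\int_0^sQ_{K,k}(X(s'))\,ds'+\sqrt2\,W_k(s).
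\]
Here $W$ is a cylindrical Wiener process, $\gamma_k$ and $Q_{K,k}$ are defined from the limiting measure and $\omega_k^2=1+4\pi^2|k|^2$, and the series converges in $L^2$. Moreover, if $\xi_1$ and $\xi_2$ are square integrable functions of $X|_{(-\infty,0]}$ and $X|_{[s,\infty)}$ respectively, then
\[
|\Cov(\xi_1,\xi_2)|\le e^{\pi/2-cs/2}\sqrt{\Var\xi_1\,\Var\xi_2}\,.
\]
\end{theorem}
\begin{proof}
Fix $k$ and $s\le1$. Apply Proposition~\ref{blocks} to all sufficiently large scales $K\ge s^{-4/3}$, and \eqref{block} to the others. This gives $\|\int_0^s(\nabla U)_k\,ds'\|_4\le C(k)s^{9/10}$, so tightness follows from Kolmogorov's criterion. All moments of each Fourier coefficient are bounded uniformly in $n$, and $\gamma_k$ is bounded below. Hence $\gamma_k$ and the coefficients of each polynomial $Q_{K,k}$ converge along a convergent subsequence. By Proposition~\ref{blocks}, the tail of the series is small in $L^2$ uniformly in $n$. So the equation passes to the limit.

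For $X^n$, the covariance bound follows from the Markov property and Theorem~\ref{main}. It passes to the limit for bounded continuous functions of finitely many coordinates and times, and such functions are dense.
\end{proof}

\begin{remark}
Theorem~\ref{limit} does not assert that the limit is unique or Markovian. It does show that every limit point is ergodic. Whenever a limit point is a Markov process, its transition semigroup satisfies the estimate of Theorem~\ref{main}.
\end{remark}

\end{document}
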